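\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{ex}{Example}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{School Choice and Wealth Segregation:\\ General Rankings and Their Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Families buy school priority with their houses before they know which school will suit them. Artemov and Tomoeda (2025) show in a parametric model that neighborhood segregation by wealth rises from neighborhood assignment (N) to Deferred Acceptance (DA) to Top Trading Cycles (TTC). We prove this ranking in the sense of stochastic dominance, with no shape restrictions on the distributions of signals, shocks, and wealth, and with unrestricted rank-order lists. In their model, we show that TTC always produces the most segregated schools and that housing prices are always ranked. We give sharp conditions on primitives under which DA segregates schools more than N. Counterexamples show that no unrestricted school-level ranking exists. (JEL C78, D47, I24, R31)
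\end{abstract}

{\small Keywords: wealth segregation, school choice, housing, Deferred Acceptance, Top Trading Cycles, stochastic dominance}

\bigskip

A house in the zone of a popular school carries a right to a seat, and buyers pay for it (Black, 1999). What the right is worth, and so who buys it, depends on how seats are assigned. Artemov and Tomoeda (2025), henceforth AT, study this feedback in a model where families choose a zone, learn more about their school preferences, and then enter N, DA, or TTC.

AT's Theorem 1 states that average wealth in the popular zones rises from N to DA to TTC. It assumes a concave signal distribution, a three-point shock, a default school that everyone ranks first or second, and wealth differences small enough that all cutoffs lie in a prescribed interval. Their Theorem 2 compares schools, but under conditions on equilibrium cutoffs. They verify these conditions for uniform signals and for certain economies with two wealth levels, and otherwise rely on computation. Their price ranking, Theorem 3, also has side conditions.

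We first show that the neighborhood ranking needs none of the four assumptions (Theorem \ref{thm:n}). Under N, a house commits a family to the local school. Under DA, it is an option on that school, and under TTC an option on the best school. Each step adds a benefit that is larger for families with weaker signals. As a result, every family that moves into a popular zone is at least as rich as every family it displaces. This ranks entire wealth distributions, in every symmetric equilibrium. AT describe concavity as crucial, but for neighborhoods it can be dropped.

For schools, we remove the conditions from AT's two comparisons involving TTC. Under their standing assumptions, TTC always yields strictly more segregated schools than both N and DA (Theorem \ref{thm:ttc}). The side conditions on prices can be removed as well (Theorem \ref{thm:price}).

The school-level comparison of DA with N can go either way, and we determine when it is robust (Theorem \ref{thm:da}). In AT's leading specification, DA segregates schools at least as much as N for all wealth distributions and capacities exactly when the signal distribution satisfies an explicit inequality. All concave power distributions satisfy it. DA does so for all concave signal distributions and shock probabilities exactly when the poorest class is large enough to fill the default zone. If the shock distribution is also arbitrary, the exact condition is that the signal cdf have nondecreasing elasticity (Proposition \ref{prop:shock}).

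The model, the cutoff approach, and the accounting in the first part of Lemma \ref{lm:bench} are AT's. The two-class case of Theorem \ref{thm:da}.2 is their Proposition 1.1 and its proof. The idea that prices sort more by income when needs are more uniform goes back to Weitzman (1977). Our Lemma \ref{lm:key} uses a finite-difference form of the companion to Jensen's inequality due to Slater (1981).

Among related papers, Grigoryan (2021) compares the welfare of N and DA with endogenous housing, and Avery and Pathak (2021) study how school choice is capitalized into house prices. Calsamiglia and Miralles (2023) compare access to better schools under DA and TTC with given residences. We know of no result that ranks the three mechanisms by wealth segregation beyond AT.

Section \ref{sec:ex} gives an example, Section \ref{sec:model} the model, and Section \ref{sec:main} the results. Section \ref{sec:disc} treats general shocks and presents the counterexamples, and Section \ref{sec:concl} concludes. Proofs are in the Appendix.

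\section{Example}\label{sec:ex}

We start from AT's example. Two specialized schools together seat 40\% of families, and everyone else attends a default school worth $0$. A family with signal $s\in[0,1]$ values one specialized school at $s+\eps$ and the other at $-(s+\eps)$, where $\eps$ is uniform on $\{-1,0,1\}$. A dollar costs the rich half of the population $7/8$ utils and the poor half $9/8$.

Up to a factor common to all families, a house in the preferred zone is worth
\[
s\ \text{ under N},\qquad \frac{2s+1}{3}\ \text{ under DA},\qquad \frac{s+2}{3}\ \text{ under TTC}.
\]
Each step adds $(1-s)/3$. A marginal rich buyer has a lower signal than a marginal poor buyer, so she gains more from the step and minds the resulting price increase less. This reasoning makes no use of the signal cdf $F$.

\begin{table}[h]
\centering
\begin{tabular}{lcccccc}
\toprule
&\multicolumn{3}{c}{Specialized zones}&\multicolumn{3}{c}{Specialized schools}\\
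$F(s)$&N&DA&TTC&N&DA&TTC\\
\midrule
$\sqrt s$&45.3&38.7&18.4&45.3&43.8&18.4\\
$s$&40.6&32.8&9.4&40.6&40.6&9.4\\
$s^2$&31.5&20.2&0&31.5&33.7&0\\
\bottomrule
\end{tabular}
\caption{Percentage of poor families. The middle row is AT's.}\label{tab}
\end{table}

In Table \ref{tab}, zones are ranked the same way in every row. This includes the last row, where $F$ is convex and TTC prices the poor out entirely. TTC also has the most segregated schools throughout. Only the school-level comparison of N and DA depends on $F$.

\section{Model}\label{sec:model}

There are $m\ge2$ specialized schools $c_1,\dots,c_m$ and zones $n_1,\dots,n_m$. Each school has $q\in(0,1)$ seats and each zone $q$ houses. The default school $c_0$ and its zone $n_0$ have unlimited capacity, and housing in $n_0$ is free.

Families have total mass $m$. A family knows its primary school $t$, uniform on $\{1,\dots,m\}$; its signal $s\in[0,1]$, with continuous cdf $F$; and its wealth index $\omega$. The index is the marginal value of money, so higher $\omega$ means poorer. Its distribution $\rho$ is nondegenerate, has mean one, and has compact support in $(0,\infty)$ with maximum $\bar\omega$. After choosing a zone, the family learns a shock $\eps$ drawn from an arbitrary probability space. The four variables are independent.

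Attending $c_j$ and paying $p$ gives utility $v_j-\omega p$, where $v_0=0$ and $v_j=v_j(t,s,\eps)\in[-\infty,\infty)$. Given $s$, the law of $(t,v_1,\dots,v_m)$ is invariant under relabeling the specialized schools. Write $X=v_t$ and $Y=\max_{j\ne0,t}v_j$, and define
\[
\gamma^{N}(s)=E[X\mid s],\qquad \gamma^{DA}(s)=E[X^+\mid s],\qquad \gamma^{TTC}(s)=E[\max(X,Y,0)\mid s].
\]
A specialized school is acceptable if $v_j>0$, and indifferences are broken symmetrically. Let $\beta(s)=\Pr(\max(X,Y)>0\mid s)$. Then $B=E\beta(s)$ is the share of families that want a specialized seat. We maintain two assumptions.

\medskip\noindent\textbf{Assumption M.} For each $\eps$, $X$ is strictly increasing and $Y$ is nonincreasing in $s$. The three functions $\gamma^\varphi$ are finite, and $\gamma^{TTC}$ is nondecreasing. For all $s$ and $j\neq0$, $E[v_j\mid t,s]\le\gamma^N(s)$ and $E[v_j^+\mid t,s]\le\gamma^{DA}(s)$.

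\medskip\noindent\textbf{Assumption O.} $\Pr(\gamma^N(s)>0)>q$ and $B>q$.

\medskip
Assumption M says that a higher signal is good news about the primary school, which is the best one ex ante. It holds for $v_j=s\one_{\{j=t\}}+\eps_j$ with exchangeable integrable shocks, such as logit or probit preferences, under which every rank-order list occurs. It also holds for AT's preferences, in which, for some $g\ge0$,
\begin{equation}\label{eq:AT}
X=s+\eps-g,\qquad Y=-(s+\eps)-g,
\end{equation}
and all other specialized schools are worth $-\infty$. Here $\eps$ may have any symmetric integrable distribution: $\gamma^{TTC}$ is then even and convex in $s$, and $X$ stochastically dominates $Y$.\footnote{In AT, the school with value $Y$ is known before the purchase. By the dominance just noted, this changes no decision.} Assumption O says that zones and schools are overdemanded.

\subsection{How DA and TTC assign seats}

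Under N, every family attends its zone's school. Under DA and TTC (Abdulkadiro\u glu and S\"onmez, 2003), reports are truthful, residents have priority at their own school, and a single uniform lottery breaks ties. Like AT, we use the continuum versions of Azevedo and Leshno (2016) and Leshno and Lo (2021), run symmetrically across specialized schools.

Under DA, no resident is rejected by her own school, and all specialized schools admit outsiders above a common lottery cutoff $r$. A family above the cutoff gets its favorite school. A family below it gets the better of its zone's school and $c_0$.

Under TTC, a specialized school gives up a seat only when a family it points to leaves the market. It points to its residents first, so it cannot fill while any of them remain. By symmetry, all specialized schools fill at the same moment, and until then every departing family takes its favorite. Hence every resident of a specialized zone gets her favorite school. Residents of $n_0$ are reached in lottery order. Those above some cutoff $r$ get their favorite, and the others get $c_0$.

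Set $r=1$ under N. Put $\alpha^N=1$, $\alpha^{DA}(s)=\Pr(X>0\mid s)$, and $\alpha^{TTC}=\beta$. Let $I$ indicate that a family buys in its primary zone. The probabilities that a family with index $\omega$ lives in a specialized zone and attends a specialized school are
\begin{equation}\label{eq:mu}
\nu^\varphi(\omega)=E[I\mid\omega],\qquad \mu^\varphi(\omega)=(1-r)B+r\,E[I\alpha^\varphi(s)\mid\omega].
\end{equation}
Under DA and TTC the specialized schools fill because $B>q$, so $E\mu^\varphi=q$. This gives
\begin{equation}\label{eq:r}
r^\varphi=\frac{B-q}{B-E[I\alpha^\varphi]}\in(0,1].
\end{equation}

\subsection{Equilibrium and segregation}

A \emph{symmetric equilibrium} consists of a common price $p\ge0$ for the specialized zones and a choice between $n_t$ and $n_0$ for each $(s,\omega)$. Each choice must be optimal among all $m+1$ zones, and $E[I]\le q$, with equality if $p>0$.

\begin{lm}\label{lm:eq}
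Each mechanism $\varphi$ has a symmetric equilibrium. In every such equilibrium, $E[I]=q$ and $P^\varphi:=p^\varphi/r^\varphi>0$. A family buys if $\gamma^\varphi(s)>\omega P^\varphi$ and does not if $\gamma^\varphi(s)<\omega P^\varphi$. Under N and DA, indifferent families have measure zero.
\end{lm}

The set of signals that buy therefore shrinks as $\omega$ rises. So $\nu^\varphi$ and $\mu^\varphi$ are nonincreasing, each with mean $q$. For $a\in\{\nu,\mu\}$, let
\[
\Phi_a^\varphi(w)=E\big[(q-a^\varphi(\omega))\one_{\{\omega\ge w\}}\big]\ge0
\]
be the shortfall of families with index at least $w$ relative to proportional representation.

\begin{df}
We write $\varphi\preceq_\nu\varphi'$, and call neighborhoods \emph{at least as segregated} under $\varphi'$, if $\Phi^\varphi_\nu(w)\le\Phi^{\varphi'}_\nu(w)$ for every $w$. We write $\varphi\prec_\nu\varphi'$ if some inequality is also strict. The relations $\preceq_\mu$ and $\prec_\mu$ compare schools in the same way.
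\end{df}

This is first-order stochastic dominance of the wealth distributions in the specialized zones or schools. AT instead use the distance of the average index from one. That distance equals $q^{-1}\int_0^\infty\Phi$ in a specialized zone or school and $(1-q)^{-1}\int_0^\infty\Phi$ in the default one. Our weak and strict rankings thus imply theirs, and with two wealth levels the two notions coincide.

\subsection{The benchmark}

The \emph{benchmark} is \eqref{eq:AT} with $\eps=-e,0,e$ having probabilities $\pi,1-2\pi,\pi$. Here $0<\pi<1/2$, $2g<e\le1-g$, and $F$ is strictly increasing on $[g,e-g]$. An equilibrium is \emph{interior} if, for every $\omega$ in the support of $\rho$, the buyers are those above a cutoff in $(g,e-g)$.

AT study the benchmark with finite-support $\rho$, concave $F$, and their Assumptions 1 and 2. These imply our Assumption O, and by their Lemma 2 all three equilibria are interior. So every benchmark result below applies throughout their model.

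Put $\ell=e-2g$ and $M=F(e-g)-F(g)$. We rescale signals by $z=(s-g)/\ell$ and define
\[
H(z)=\frac{F(g+\ell z)-F(g)}{M},\qquad Q=\frac{1-q-F(g)}{M},
\]
\[
b_0=\frac{2F(g)}M,\qquad b_1=\frac{F(e+g)-F(e-g)}M.
\]
In AT's leading specification, $g=0$ and $e=1$, we simply have $H=F$ and $Q=1-q$.

\begin{lm}\label{lm:bench}
In an interior benchmark equilibrium, the rescaled cutoffs are $z^\varphi_\omega=d_\varphi\omega-k_\varphi$ for some $d_\varphi>0$, where
\[
k_N=0,\qquad k_{DA}=\frac{\pi e}{(1-\pi)\ell},\qquad k_{TTC}=\frac{2\pi(e-g)}{(1-2\pi)\ell}.
\]
They satisfy $EH(z^\varphi_\omega)=Q$ and $q-\nu^\varphi(\omega)=M[H(z_\omega^\varphi)-Q]$. Moreover, $q-\mu^\varphi=\kappa_\varphi(q-\nu^\varphi)$, where $\kappa_N=1$, $\kappa_{DA}=(1-\pi)r^{DA}$, $\kappa_{TTC}=r^{TTC}$, and
\begin{equation}\label{eq:rs}
r^{DA}=\frac{Q+\pi(b_0-b_1)}{Q+\pi b_0+\pi(1-Q)}<\frac{Q+\pi(b_0-b_1)}{Q+\pi b_0}=r^{TTC}.
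\end{equation}
If $F$ is concave, then
\begin{equation}\label{eq:kappa}
\kappa_{DA}\ge\frac{Q}{Q+k_{DA}},\qquad \kappa_{TTC}\ge\frac Q{Q+\pi b_1},
\end{equation}
with equality when $g=0$.
\end{lm}

\section{Main results}\label{sec:main}

\subsection{Neighborhood-level wealth segregation}

The first theorem uses only Assumptions M and O. When the mechanism changes from $\varphi$ to $\varphi'$, call a family an \emph{entrant} if it buys only under $\varphi'$, and \emph{displaced} if it buys only under $\varphi$.

\begin{thm}\label{thm:n}
Let $(\varphi,\varphi')$ be $(N,DA)$ or $(DA,TTC)$, and take any symmetric equilibria. Outside a null set, every entrant is at least as rich as every displaced family. Consequently,
\[
N\preceq_\nu DA\preceq_\nu TTC.
\]
A comparison is strict if a positive mass of families move and $\gamma^{\varphi'}$ is strictly increasing on the set of their signals. In particular, it is strict for interior benchmark equilibria.
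\end{thm}

The proof rests on the fact that the added benefits,
\begin{equation}\label{eq:delta}
\gamma^{DA}-\gamma^N=E[(-X)^+\mid s],\qquad \gamma^{TTC}-\gamma^{DA}=E[(Y-X^+)^+\mid s],
\end{equation}
are nonnegative and nonincreasing in $s$. It compares two families at a time, so the shapes of the distributions never enter.

\subsection{School-level wealth segregation}

Flexible mechanisms make zones richer, but they also pass some seats from residents to outsiders. Under TTC, the first effect wins.

\begin{thm}\label{thm:ttc}
\leavevmode
\begin{enumerate}
\item In the general model, if $B=1$, then $N\preceq_\mu TTC$ and $DA\preceq_\mu TTC$.
\item In the benchmark with interior equilibria, $DA\prec_\mu TTC$.
\item In the benchmark with interior equilibria and concave $F$, $N\prec_\mu TTC$.
\end{enumerate}
\end{thm}

Part 1 covers \eqref{eq:AT} with $g=0$ and any symmetric shock, including corner equilibria. Parts 2 and 3 give the TTC rankings of AT's Theorem 2 without its hypotheses on expansion rates.

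Part 3 and the comparison of DA with N both require a lower bound on how much neighborhood segregation expands. The next lemma reduces this to an inequality for the poorer families alone.

\begin{lm}\label{lm:key}
In the benchmark with concave $F$, let the equilibria of N and of $\varphi\in\{DA,TTC\}$ be interior. Write $x=z^N_\omega$, $y=z^\varphi_\omega$, and $k=k_\varphi$. There is a number $\sigma$, strictly between the extreme values of $x$, such that
\begin{equation}\label{eq:sigma}
y-x=\frac{k(x-\sigma)}{\sigma}\quad\text{for all }\omega,\qquad\text{and}\qquad \sigma\le H(\sigma)\le Q.
\end{equation}
For $\theta\in[0,k]$, define
\[
\chi_\theta(\omega)=Q[H(y)-H(x)]-\theta[H(x)-Q].
\]
If $\chi_\theta\ge0$ whenever $x>\sigma$, then $\Phi^\varphi_\nu\ge(1+\theta/Q)\Phi^N_\nu$.
\end{lm}

Say that $H$ satisfies condition $(C_k)$ if
\begin{equation}\tag{$C_k$}
\frac{H(y)+k}{H(\sigma)+k}\ge\frac{H(x)}{H(\sigma)}\qquad\text{whenever }\ 0<\sigma<x<y<1\ \text{ and }\ \frac{y+k}{\sigma+k}=\frac x\sigma.
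\end{equation}
Here $\sigma,x,y$ are free variables, so the condition involves no equilibrium objects.

\begin{thm}\label{thm:da}
Consider benchmark economies with concave $F$ in which the equilibria of N and DA are interior.
\begin{enumerate}
\item If $H$ satisfies $(C_k)$ for $k=k_{DA}$, then $N\preceq_\mu DA$. Conversely, if $g=0$ and this condition fails, there are a capacity $q$ and a two-point $\rho$ for which $DA\prec_\mu N$.
\item If $Q\le\rho(\{\bar\omega\})$, then $N\preceq_\mu DA$. The ranking is strict if $Q<\rho(\{\bar\omega\})$ and $H$ is not linear. Conversely, let $g=0$, $e=1$, and $\rho(\{\bar\omega\})<1-q<1/\bar\omega$. Then there are $\pi$ and a concave $F$, arbitrarily close to uniform, for which $N\preceq_\mu DA$ fails.
\end{enumerate}
\end{thm}

The restriction $1-q<1/\bar\omega$ is implied by AT's Assumption 2. It says that N is interior under uniform signals.

Part 1 shows that, for a given signal distribution, the hardest test is a two-class economy with very few poor families. Part 2 extends AT's two-class threshold to every wealth distribution and to all $g$ and $e$. Its converse has a notable consequence. If wealth is continuously distributed, some concave $F$ always lets the very poorest gain seats under DA.

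Condition $(C_k)$ has a simple form when it is required for every $k$.

\begin{cor}\label{cor}
A concave $H$ satisfies $(C_k)$ for all $k>0$ if and only if the odds ratio
\[
\frac{H(z)}{1-H(z)}\Big/\frac{z}{1-z}
\]
is nonincreasing on $(0,1)$. This holds if $F$ has a density $f$ such that $f^{-1/2}$ is concave on $(g,e-g)$. In particular, if $F(s)=s^a$ with $0<a\le1$, every benchmark economy with interior equilibria satisfies $N\preceq_\mu DA\prec_\mu TTC$.
\end{cor}

The link between the concavity of $f^{-1/2}$ and cross-ratios is classical in the theory of the Schwarzian derivative (de Melo and van Strien, 1993). We give a direct proof.

\subsection{Housing prices}

\begin{thm}\label{thm:price}
In the benchmark with interior equilibria, $p^{DA}<p^{TTC}$. If $F$ is concave, then also $p^N\le p^{DA}$.
\end{thm}

AT obtain the second inequality when the DA rejection probability is at least its value under uniform signals. The theorem shows that a lower rejection probability is always offset by a higher option value.

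\section{Discussion}\label{sec:disc}

\subsection{Schools under arbitrary shocks}

Theorem \ref{thm:da} keeps the three-point shock. To go beyond it, call an economy of the general model \emph{additive} if $X=s+\eps$ for a real shock with mean zero, $B=1$, and all cutoffs under N and DA lie in $(0,1)$.

\begin{prop}\label{prop:shock}
Let $F$ be concave and strictly increasing. Every additive economy with signal cdf $F$ has $p^N\le p^{DA}$. All of them satisfy $N\preceq_\mu DA$ if and only if $\log F$ is a convex function of $\log s$, that is, if and only if the elasticity $sf(s)/F(s)$ is nondecreasing.
\end{prop}

Together with Theorem \ref{thm:ttc}.1, this gives the full chain $N\preceq_\mu DA\preceq_\mu TTC$ in additive economies with concave power signals, whatever the distributions of shocks and wealth.

\subsection{Hypotheses that cannot be dropped}

One might hope that Theorem \ref{thm:ttc} is as general as Theorem \ref{thm:n}. It is not. The next two examples are benchmark economies with $g=0.1$, $e=0.9$, $\pi=1/4$, and two equally likely wealth levels.

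\begin{ex}[Interiority]
Let $F$ be uniform, $q=1/4$, and $\omega\in\{0.2,1.8\}$. Under both N and TTC, the buyers are the rich with $s>1/2$. The thresholds are $P^N=2$ and $P^{TTC}=3$, at which no poor family buys. Under N, no poor family attends a specialized school. Under TTC, buyers with $s>0.8$ and $\eps=-e$ leave for $c_0$, so $r^{TTC}<1$ and some poor families are admitted. Thus $TTC\prec_\mu N$.
\end{ex}

\begin{ex}[Concavity]
Let $F$ spread mass $0.4$ uniformly on $(0.1,0.8)$ and mass $0.6$ uniformly on $(0.8,1)$. Let $q=0.8$ and $\omega\in\{0.9,1.1\}$. Then $H$ is linear, $Q=1/2$, $k_{TTC}=8/7$, and $r^{TTC}=1/4$. The cutoffs $z_\omega^\varphi=Q+(\omega-1)(Q+k_\varphi)$ are interior. By Lemma \ref{lm:bench},
\[
\Phi_\mu^{TTC}=\frac14\cdot\frac{1/2+8/7}{1/2}\,\Phi^N_\mu=\frac{23}{28}\,\Phi_\mu^N,
\]
so again $TTC\prec_\mu N$.
\end{ex}

The form of tie-breaking does not affect DA in AT's model, where a family has at most one acceptable specialized school. With richer preferences it does, and Theorem \ref{thm:n} needs the single lottery.

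\begin{ex}[Separate lotteries]
Let $m=2$ and $q=0.8$. Let $F$ be uniform, and let $\omega\in\{0.9,1.1\}$ be equally likely. Take $X=s+\eps$ and $Y=\eps$, where $\eps=1$ with probability $0.9$ and $\eps=-1$ otherwise. Suppose that under DA each school draws its own lottery and rejects an outsider with probability $r$.

Filling the seats requires $0.9[0.8+0.2(1-r^2)]=0.8$, so $r=\sqrt5/3$. A house in the primary zone is worth $0.9r(s+r)$, and one in the other zone is worth $0.9r^2$. Under N, a house in the primary zone is worth $s+0.8$. The cutoffs are therefore $0.2+(\omega-1)(0.2+r)$ under DA and $0.2+(\omega-1)$ under N. Since $r<0.8$, we get $DA\prec_\nu N$.
\end{ex}

\section{Concluding remarks}\label{sec:concl}

The neighborhood ranking comes from the options that flexible mechanisms attach to a house, and it holds without distributional assumptions. The school ranking also depends on who receives vacated seats. In AT's model this never overturns the position of TTC, while the position of DA is governed by the conditions in Theorem \ref{thm:da}.

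Some questions remain open. We have kept the specialized schools symmetric. The converses in Theorem \ref{thm:da} are proved only for $g=0$. Finally, with three or more wealth levels, the threshold in Theorem \ref{thm:da}.2 is exact for stochastic dominance, but we have shown only that it is sufficient for AT's average index.

\section*{References}
\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Abdulkadiro\u glu, A. and T. S\"onmez (2003): ``School Choice: A Mechanism Design Approach,'' \emph{American Economic Review}, 93, 729--747.
\item Artemov, G. and K. Tomoeda (2025): ``Zoned Out: The Long-Term Consequences of School Choice for Wealth Segregation,'' arXiv:2511.09967.
\item Avery, C. and P. A. Pathak (2021): ``The Distributional Consequences of Public School Choice,'' \emph{American Economic Review}, 111, 129--152.
\item Azevedo, E. M. and J. D. Leshno (2016): ``A Supply and Demand Framework for Two-Sided Matching Markets,'' \emph{Journal of Political Economy}, 124, 1235--1268.
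\item Black, S. E. (1999): ``Do Better Schools Matter? Parental Valuation of Elementary Education,'' \emph{Quarterly Journal of Economics}, 114, 577--599.
\item Calsamiglia, C. and A. Miralles (2023): ``Catchment Areas, Stratification, and Access to Better Schools,'' \emph{International Economic Review}, 64, 1469--1492.
\item de Melo, W. and S. van Strien (1993): \emph{One-Dimensional Dynamics}, Springer.
\item Grigoryan, A. (2021): ``School Choice and the Housing Market,'' working paper.
\item Leshno, J. D. and I. Lo (2021): ``The Cutoff Structure of Top Trading Cycles in School Choice,'' \emph{Review of Economic Studies}, 88, 1582--1623.
\item Slater, M. L. (1981): ``A Companion Inequality to Jensen's Inequality,'' \emph{Journal of Approximation Theory}, 32, 160--166.
\item Weitzman, M. L. (1977): ``Is the Price System or Rationing More Effective in Getting a Commodity to Those Who Need It Most?'' \emph{Bell Journal of Economics}, 8, 517--524.
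\end{list}
\normalsize

\appendix
\section{Omitted proofs}

We repeatedly use the standard single-crossing argument.

\medskip\noindent\textbf{(SC)} Suppose $E\chi(\omega)=0$, and $\chi\le0$ below some point and $\chi\ge0$ above it. Then $E[\chi\one_{\{\omega\ge w\}}]\ge0$ for all $w$.

\medskip\noindent For $w$ above that point this is immediate. For other $w$, the expectation equals $-E[\chi\one_{\{\omega<w\}}]\ge0$.

\subsection{Proof of Lemma \ref{lm:eq}}

Relative to $n_0$, living in $n_j$ raises the expected school value by $E[v_j\mid t,s]$ under N, by $rE[v_j^+\mid t,s]$ under DA, and by $r\gamma^{TTC}(s)$ under TTC. By Assumption M, the primary zone is a best specialized zone, and the net gain from it is $r\gamma^\varphi(s)-\omega p$.

We have $r>0$ by \eqref{eq:r}, and $\gamma^\varphi\ge\gamma^N$. At $p=0$, Assumption O then gives excess demand. Hence $p>0$ and $E[I]=q$, and the purchase rule follows. Both $\gamma^N$ and $\gamma^{DA}$ are strictly increasing where positive, and $F$ is continuous. So indifference has measure zero under N and DA.

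For existence, let the fraction $q$ of families with the highest $\gamma^\varphi(s)/\omega$ buy, breaking ties by $s$. Let $P$ be a threshold value of this ratio. By Assumption O, $P>0$. Define $r$ by \eqref{eq:r}, or $r=1$ under N, and set $p=rP$. \qed

\subsection{Proof of Lemma \ref{lm:bench}}

On $(g,e-g)$, we have $\alpha^{DA}=1-\pi$, $\beta=1$, and
\[
\gamma^N=\ell z,\qquad\gamma^{DA}=(1-\pi)\ell(z+k_{DA}),\qquad\gamma^{TTC}=(1-2\pi)\ell(z+k_{TTC}).
\]
Lemma \ref{lm:eq} gives the cutoffs, and $\nu^\varphi=1-F(g)-MH(z^\varphi_\omega)$ gives the next two identities. Since $\alpha^\varphi$ is constant on the range of the cutoffs, \eqref{eq:mu} shows that $\mu^\varphi-\kappa_\varphi\nu^\varphi$ does not depend on $\omega$. Taking means yields $q-\mu^\varphi=\kappa_\varphi(q-\nu^\varphi)$.

On $(0,g)$, $(g,e-g)$, $(e-g,e+g)$, and $(e+g,1)$, the function $\beta$ equals $2\pi$, $1$, $1-\pi$, and $1$, respectively. Also, $\alpha^{DA}=\beta$ above $e-g$. Therefore,
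\[
B-q=M[Q+\pi(b_0-b_1)],\quad B-E[I\beta]=M(Q+\pi b_0),\quad E[I(\beta-\alpha^{DA})]=\pi M(1-Q).
\]
Together with \eqref{eq:r} and $Q<1$, these give \eqref{eq:rs}.

Now let $F$ be concave and put $\zeta=2g/\ell$. Comparing slopes of $F$ gives
\begin{equation}\label{eq:b}
b_1\le\zeta H'(1-)\le\zeta\le b_0.
\end{equation}
Thus $\kappa_{TTC}=1-\pi b_1/(Q+\pi b_0)\ge Q/(Q+\pi b_1)$. Since $k_{DA}=\pi(1+\zeta)/(1-\pi)$,
\[
\kappa_{DA}=\frac{Q+\pi(b_0-b_1)}{Q+\pi(1+b_0)/(1-\pi)}\ge\frac{Q+\pi(b_0-\zeta)}{Q+k_{DA}+\pi(b_0-\zeta)/(1-\pi)}.
\]
The last fraction lies between $Q/(Q+k_{DA})$ and $1-\pi$. The former is the smaller, because $(1-\pi)k_{DA}\ge\pi>\pi Q$. If $g=0$, then $b_0=b_1=\zeta=0$, and both bounds are equalities. \qed

\subsection{Proof of Theorem \ref{thm:n}}

Write $\gamma,P$ for the objects under $\varphi$ and $\gamma',P'$ for those under $\varphi'$. Let $\delta=\gamma'-\gamma$. By \eqref{eq:delta} and Assumption M, $\delta$ is nonnegative and nonincreasing, and $\gamma'$ is nondecreasing. Discard the null set of families that are indifferent under $\varphi$.

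Let $(s_1,\omega_1)$ be an entrant and $(s_2,\omega_2)$ a displaced family. Then
\[
\gamma(s_1)<P\omega_1,\quad\gamma'(s_1)\ge P'\omega_1,\qquad\gamma(s_2)>P\omega_2,\quad\gamma'(s_2)\le P'\omega_2.
\]
Subtracting,
\[
\delta(s_1)>(P'-P)\omega_1,\qquad 0\le\delta(s_2)<(P'-P)\omega_2.
\]
In particular, $P'>P$. Suppose that $\omega_1\ge\omega_2$. Then $\delta(s_1)>\delta(s_2)$, so $s_1<s_2$ and
\[
P'\omega_1\le\gamma'(s_1)\le\gamma'(s_2)\le P'\omega_2.
\]
This forces $\omega_1=\omega_2$. Hence $\omega_1\le\omega_2$ always, and the inequality is strict if $\gamma'$ is strictly increasing on the movers' signals.

It follows that $\nu^\varphi-\nu^{\varphi'}$ satisfies the hypothesis of (SC), which gives $\varphi\preceq_\nu\varphi'$. Entrants and displaced families have equal mass. If this mass is positive and entrants are strictly richer, the average index of buyers falls, so $\varphi\prec_\nu\varphi'$.

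In the interior benchmark, $k_N<k_{DA}<k_{TTC}$. So $z^{\varphi'}_\omega-z^\varphi_\omega$ vanishes for at most one $\omega$, and a positive mass of families move. Their signals lie in $(g,e-g)$, where $\gamma'$ is strictly increasing. \qed

\subsection{Proof of Lemma \ref{lm:key}}

We have $y-x=(d_\varphi-d_N)\omega-k$ and $E[H(y)-H(x)]=0$, with $H$ strictly increasing and $\rho$ nondegenerate. So $y-x$ takes both signs. Let $\sigma$ be the value of $x$ at the zero of this affine function. Then $y-x=k(x-\sigma)/\sigma$, and
\[
\lambda:=d_\varphi/d_N=1+k/\sigma.
\]
Define
\[
A=H(x)-H(\sigma),\qquad D=\frac\sigma k[H(y)-H(x)],\qquad\Gamma=A-D.
\]
Since $x=(\sigma y+k\sigma)/(\sigma+k)$ is a convex combination of $y$ and $\sigma$, concavity gives $\Gamma\ge0$. As $ED=0$,
\begin{equation}\label{eq:gap}
Q-H(\sigma)=E\Gamma\ge0.
\end{equation}
Concavity also gives $H(\sigma)\ge\sigma$, which proves \eqref{eq:sigma}.

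Consider an increase of $x$ within the region $x\le\sigma$. There $y\le x$, and $y$ increases $\lambda$ times as much as $x$. By concavity, the increment of $H(y)$ is at least $\lambda$ times that of $H(x)$. Since $Q\lambda\ge Q+k\ge Q+\theta$, the function
\[
\chi_\theta=Q[H(y)-Q]-(Q+\theta)[H(x)-Q]
\]
is nondecreasing in this region. It has mean zero. If it is nonnegative for $x>\sigma$, then (SC) applies and gives $Q\Phi^\varphi_\nu\ge(Q+\theta)\Phi_\nu^N$. \qed

\subsection{Proof of Theorem \ref{thm:ttc}}

\emph{Part 1.} If $B=1$, then \eqref{eq:r} gives $r^{TTC}=1$, so $\mu^{TTC}=\nu^{TTC}$. Under DA,
\[
\mu^{DA}-\nu^{DA}=1-r-E[I(1-r\alpha^{DA})\mid\omega]
\]
is nondecreasing in $\omega$ and has mean zero. By (SC) and Theorem \ref{thm:n},
\[
\Phi_\mu^{DA}\le\Phi_\nu^{DA}\le\Phi_\nu^{TTC}=\Phi_\mu^{TTC}.
\]
Likewise, $\Phi^N_\mu=\Phi^N_\nu\le\Phi^{TTC}_\nu=\Phi_\mu^{TTC}$.

\emph{Part 2.} In an interior equilibrium, $\nu^\varphi$ is strictly decreasing, so $\Phi^\varphi_\nu$ is not identically zero. By \eqref{eq:rs}, $\kappa_{TTC}>\kappa_{DA}$. Theorem \ref{thm:n} then gives
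\[
\Phi_\mu^{TTC}=\kappa_{TTC}\Phi_\nu^{TTC}\ge\kappa_{TTC}\Phi_\nu^{DA}\ge\kappa_{DA}\Phi_\nu^{DA}=\Phi_\mu^{DA},
\]
strictly wherever $\Phi_\nu^{DA}>0$.

\emph{Part 3.} Let $\bar y<1$ be the largest rescaled TTC cutoff, and put $h=\min\{1,H'(\bar y-)\}$. Then $h>0$, because $H$ is concave and strictly increasing. Apply Lemma \ref{lm:key} with $k=k_{TTC}$ and $\theta=kh$. For $x>\sigma$, concavity and \eqref{eq:sigma} give
\[
H(y)-H(x)\ge h(y-x)=\theta\Big(\frac x\sigma-1\Big)\ge\theta\Big(\frac{H(x)}{H(\sigma)}-1\Big)\ge\theta\Big(\frac{H(x)}Q-1\Big).
\]
Thus $\chi_\theta\ge0$ there. By the lemma and \eqref{eq:kappa},
\[
\Phi_\mu^{TTC}\ge\frac{Q+kh}{Q+\pi b_1}\,\Phi_\mu^N.
\]
By \eqref{eq:b}, $b_1\le\zeta h$. Also $\pi\zeta=2\pi g/\ell<k$, because $g<e-g$. So the fraction exceeds one. \qed

\subsection{Proof of Theorem \ref{thm:da}}

Let $k=k_{DA}$ and $\chi=\chi_k$. By Lemma \ref{lm:key} and \eqref{eq:kappa}, $N\preceq_\mu DA$ holds if $\chi\ge0$ for $x>\sigma$. When $g=0$, Lemma \ref{lm:bench} gives the exact identity
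\begin{equation}\label{eq:exact}
\mu^N-\mu^{DA}=\frac{M}{Q+k}\,\chi.
\end{equation}

\emph{Part 1, sufficiency.} For $x>\sigma$, the triple $(\sigma,x,y)$ in \eqref{eq:sigma} is one of those in $(C_k)$. That condition and $H(\sigma)\le Q$ give
\[
H(y)-H(x)\ge k\Big(\frac{H(x)}{H(\sigma)}-1\Big)\ge k\Big(\frac{H(x)}{Q}-1\Big),
\]
so $\chi\ge0$.

\emph{Part 1, converse.} Suppose $(C_k)$ fails at $(\sigma,x,y)$. Give mass $\eta$ to a poor class and $1-\eta$ to a rich class, with indices in the ratio $x/\sigma$ and mean one. Choose $q$ so that $Q=(1-\eta)H(\sigma)+\eta H(x)$. The N cutoffs are then $\sigma$ and $x$. The DA cutoffs $\sigma',y'$ solve
\[
y'+k=\frac x\sigma(\sigma'+k),\qquad(1-\eta)H(\sigma')+\eta H(y')=Q.
\]
By the intermediate value theorem, an interior solution exists for small $\eta$, and $(\sigma',y')\to(\sigma,y)$ as $\eta\to0$. The value of $\chi$ for the poor class tends to
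\[
H(\sigma)[H(y)-H(x)]-k[H(x)-H(\sigma)]<0.
\]
By \eqref{eq:exact}, the poor get more seats under DA for small $\eta$. With two classes, this means $DA\prec_\mu N$.

\emph{Part 2, sufficiency.} We use $A,D,\Gamma$ from the proof of Lemma \ref{lm:key}, and note that $\Gamma=(\sigma/k)[\lambda H(x)-H(y)]-H(\sigma)$. In the region $x\ge\sigma$ we have $y\ge x$, so increments of $H(y)$ are at most $\lambda$ times those of $H(x)$. Hence $\Gamma$ is nondecreasing there. Fix $\omega$ with $x>\sigma$. Since $\Gamma\ge0$ everywhere,
\begin{equation}\label{eq:atom}
E\Gamma\ge\rho(\{\bar\omega\})\,\Gamma(\bar\omega)\ge Q\,\Gamma(\omega).
\end{equation}

Let $S=[H(y)-H(x)]/(y-x)$, so that $D=S(x-\sigma)$. Concavity, with $H(0)=0$ and $H(1)=1$, gives
\begin{equation}\label{eq:two}
S(1-x)\ge1-H(x),\qquad\frac{x-\sigma}\sigma\ge\frac A{H(\sigma)}.
\end{equation}
The first inequality yields $S(1-\sigma)\ge1-H(x)+D=1-H(\sigma)-\Gamma>0$. Multiplying by the second,
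\[
D\,\frac{1-\sigma}{\sigma}\ge\frac{A\,[1-H(\sigma)-\Gamma]}{H(\sigma)}.
\]
Now \eqref{eq:gap} and \eqref{eq:atom} imply
\begin{align*}
\frac\chi k&=\frac{QD}\sigma-A+E\Gamma\ \ge\ QD\,\frac{1-\sigma}\sigma-(1-Q)A\\
&\ge\frac A{H(\sigma)}\Big(Q[1-H(\sigma)-\Gamma]-(1-Q)H(\sigma)\Big)
=\frac A{H(\sigma)}\,(E\Gamma-Q\Gamma)\ \ge\ 0.
\end{align*}

For strictness, take $\omega=\bar\omega$. If $\Gamma(\bar\omega)>0$ and $Q<\rho(\{\bar\omega\})$, then \eqref{eq:atom} is strict. If $\Gamma(\bar\omega)=0$, then $H$ is linear on $[\sigma,y]$, and equality in both parts of \eqref{eq:two} would make it linear on $[0,1]$. In either case $\chi(\bar\omega)>0$, so the ranking is strict at $w=\bar\omega$.

\emph{Part 2, converse.} Here $Q=1-q$ and $\bar\omega Q<1$. For any $\tau\in(0,1)$, let
\[
h=\frac{1-\tau\bar\omega Q}{1-\tau}>1,\qquad\bar x=\frac{\bar\omega Q}h<1,\qquad F(s)=h\,[s-\tau(s-\bar x)^+].
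\]
This is a concave cdf, and it tends to the uniform one as $\tau\to0$. The N cutoffs are $x=\omega Q/h\le\bar x$, and $F(x)=\omega Q$.

Let $\pi\to0$, so that $k\to0$. The DA cutoffs $y=d\omega-k$ converge uniformly to the N cutoffs, and so they are eventually interior. Moreover, $\rho_k:=\Pr(y>\bar x)\to\rho(\{\bar\omega\})$. Fix $\pi$ small enough that $\rho_k<Q$.

Let $u=d\bar\omega-k-\bar x$, which is positive by \eqref{eq:sigma}. Market clearing gives
\[
d=Q/h+k+\tau E(y-\bar x)^+\le Q/h+k+\tau\rho_ku.
\]
Hence $u(1-\tau\bar\omega\rho_k)\le(\bar\omega-1)k$. At $\bar\omega$, therefore,
\[
F(y)-F(x)=h(1-\tau)u=(1-\tau\bar\omega Q)u<(\bar\omega-1)k.
\]
This says that $\chi(\bar\omega)<0$. By continuity, $\chi<0$ on an upper tail of positive measure. By \eqref{eq:exact}, $\Phi^{DA}_\mu(w)<\Phi_\mu^N(w)$ for some $w$. \qed

\subsection{Proof of Corollary \ref{cor}}

Substituting $k=\sigma(y-x)/(x-\sigma)$ turns the inequality in $(C_k)$ into
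\[
\frac{H(y)-H(x)}{y-x}\ge\frac{\sigma}{H(\sigma)}\cdot\frac{H(x)-H(\sigma)}{x-\sigma}.
\]
As $k$ varies, $y$ ranges over $(x,1)$. The left side decreases to its value at $y=1$. So $(C_k)$ holds for all $k$ exactly when, for all $\sigma<x$,
\[
\frac{H(x)-H(\sigma)}{H(\sigma)[1-H(x)]}\le\frac{x-\sigma}{\sigma(1-x)}.
\]
Adding one to both sides gives $\frac{H(x)[1-H(\sigma)]}{H(\sigma)[1-H(x)]}\le\frac{x(1-\sigma)}{\sigma(1-x)}$, which is the stated monotonicity.

If $f^{-1/2}$ is concave, so is $(H')^{-1/2}$. Fix $z\in(0,1)$, and let $L$ be an affine majorant of $(H')^{-1/2}$ that touches it at $z$. Then $H'\ge L^{-2}$, so $L^{-2}$ is integrable and $L(0),L(1)>0$. Integrating,
\[
H(z)\ge\frac z{L(0)L(z)},\qquad1-H(z)\ge\frac{1-z}{L(z)L(1)}.
\]
Adding the reciprocals gives $1/[H(z)(1-H(z))]\le L(z)^2/[z(1-z)]$. Since $H'(z)=L(z)^{-2}$, the logarithm of the odds ratio has a nonpositive derivative.

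Finally, for $F(s)=s^a$, $f^{-1/2}$ is proportional to $s^{(1-a)/2}$, which is concave. Theorems \ref{thm:ttc} and \ref{thm:da} give the last claim. \qed

\subsection{Proof of Theorem \ref{thm:price}}

We have $\gamma^{TTC}\ge\gamma^{DA}$. If $P^{TTC}<P^{DA}$, every TTC cutoff would be strictly below the corresponding DA cutoff, contradicting $EH(z^\varphi_\omega)=Q$. So $P^{TTC}\ge P^{DA}$, and \eqref{eq:rs} gives $p^{TTC}>p^{DA}$.

Next, $p^N=\ell d_N$ and $p^{DA}=\kappa_{DA}\ell d_{DA}$. For concave $F$, \eqref{eq:sigma} and \eqref{eq:kappa} give
\[
\frac{p^{DA}}{p^N}=\kappa_{DA}\Big(1+\frac{k_{DA}}\sigma\Big)\ge\kappa_{DA}\Big(1+\frac{k_{DA}}Q\Big)\ge1.\qed
\]

\subsection{Proof of Proposition \ref{prop:shock}}

Extend $F$ by $1$ beyond $1$, and let $f$ be its right derivative. Put $T=-\eps$, $\alpha(s)=\Pr(T<s)$, $\gamma=\gamma^{DA}$, and $r=r^{DA}$. Since $ET=0$, we have $\gamma(s)=E\max(s,T)$. Thus $\gamma'=\alpha>0$ almost everywhere, and $\gamma(s)/s$ is nonincreasing. Define
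\[
R(s)=EF(\max(s,T))=1-\int_s^1\alpha\,dF.
\]
By concavity, $F(\max(s,T))/F(s)\le\max(s,T)/s$, so
\begin{equation}\label{eq:star}
R(s)/F(s)\le\gamma(s)/s.
\end{equation}

Let $x=\omega P^N$ and $y$ be the cutoffs under N and DA. They satisfy $\gamma(y)=\lambda x$, where $\lambda=P^{DA}/P^N$. By \eqref{eq:mu}, the probabilities of attending $c_0$ are $F(x)$ under N and $rR(y)$ under DA, each with mean $1-q$.

Regard $y$ as a function of $x$ on the interval spanned by the N cutoffs. Since $dR=f\,d\gamma$, the function $R(y)$ is absolutely continuous in $x$, with derivative $\lambda f(y)$. The ratio $y/x=\lambda y/\gamma(y)$ is continuous and nondecreasing, and $EF(y)=EF(x)$. So there is $\sigma$ with $y(\sigma)=\sigma$, such that $y\le x$ below $\sigma$ and $y\ge x$ above it.

\emph{Prices.} The function $R(y)-\lambda F(x)$ has derivative $\lambda[f(y)-f(x)]$, so it is maximized at $\sigma$. There $\lambda=\gamma(\sigma)/\sigma$, and the function is nonpositive by \eqref{eq:star}. Taking expectations gives $r\lambda\ge1$, which is $p^{DA}\ge p^N$.

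\emph{Sufficiency.} Below $\sigma$, the difference $rR(y)-F(x)$ has derivative $r\lambda f(y)-f(x)\ge0$. Above $\sigma$, \eqref{eq:star} and nondecreasing elasticity give
\[
\frac d{dx}\log R(y)=\frac{\gamma(y)f(y)}{xR(y)}\ge\frac{yf(y)}{xF(y)}\ge\frac{f(x)}{F(x)},
\]
so $rR(y)/F(x)$ is nondecreasing. Hence, once $rR(y)-F(x)$ is nonnegative it stays so, and (SC) gives $N\preceq_\mu DA$.

\emph{Necessity.} If $\log F$ is not convex in $\log s$, then by continuity it is not midpoint convex. So there are $0<\sigma<x<y<1$ with $x^2=\sigma y$ and $F(y)/F(x)<F(x)/F(\sigma)$.

Take $m=2$. With probability $1-\tau$, let $T=x$ and $Y=x/2$. With probability $\tau$, let $T=-x(1-\tau)/\tau$ and $Y=-\infty$. Then $ET=0$, $B=1$, and Assumption M holds.

As in the converse of Theorem \ref{thm:da}.1, take a poor class of mass $\eta$ and a rich class, and choose their indices and $q$ so that the N cutoffs are $x$ and $\sigma$. As $\eta\to0$, the DA cutoffs tend to $\sigma$ for the rich and to $\gamma^{-1}(x\gamma(\sigma)/\sigma)$ for the poor. As $\tau\to0$, we have $\gamma(\sigma)\to x$ and $R(\sigma)\to F(x)$, while $\gamma(s)=s$ and $R(s)=F(s)$ for $s\ge x$. So the poor's cutoff tends to $y$, and the economy is additive for small $\tau$ and then small $\eta$.

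The ratio of the poor's to the rich's probability of attending $c_0$ thus tends to $F(y)/F(x)$ under DA. Under N it equals $F(x)/F(\sigma)$, which is larger. Hence $DA\prec_\mu N$ for suitable $\tau$ and $\eta$. \qed

\end{document}
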